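\documentclass{amsart}
\newcommand{\eps}{\varepsilon}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\dimH{\operatorname{dim_H}}
\def\dimP{\operatorname{dim_P}}
\def\dimB{\operatorname{\overline{dim}_B}}
\def\re{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\begin{document}
\title[A gap series with few bounded orbits]{On a gap series for which
the set of bounded orbits has small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bergweiler proved that the points with bounded orbit under a
transcendental entire function may form a set of arbitrarily small
packing dimension. We give a short, elementary proof based on an
explicit gap series.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a transcendental entire function and let $f^n$ be its
$n$-th iterate. This note is concerned with the size of
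$$
K(f)=\Bigl\{z\in\C: \sup_{n\geq 0}|f^n(z)|<\infty\Bigr\},
$$
the analogue of the filled Julia set of a polynomial.

We write $\dimH$, $\dimP$ and $\dimB$ for the Hausdorff, packing and
upper box dimension. Thus, if $M(\delta)$ is the least number of disks
of radius $\delta$ needed to cover a bounded set~$X$, then
$\dimB X=\limsup_{\delta\to 0}\log M(\delta)/\log(1/\delta)$.
All that we need from dimension theory is that
\begin{equation}\label{dims}
\dimH X\leq\dimP X\leq\sup_{N}\dimB X_N
\end{equation}
whenever $X$ is the union of a sequence of bounded sets~$X_N$;
see~\cite[Sections~3.3 and~3.4]{Falconer90}.

It follows from work of Stallard~\cite{Stallard94} and of
Rempe~\cite[Corollary~2.11]{Rempe09} that $\dimH K(f)$ is always
positive. If the singular values of $f$ form a bounded set, then even
$\dimH K(f)>1$, by a theorem of Bara\'nski, Karpi\'nska and
Zdunik~\cite{Baranski09}. Bergweiler~\cite[Theorem~2]{Bergweiler12}
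showed that no positive lower bound is valid for all~$f$.

\begin{thm}[Bergweiler]\label{thm1}
Given $\eps>0$, some transcendental entire function $f$ satisfies
$\dimH K(f)\leq\dimP K(f)<\eps$.
\end{thm}

The function used in~\cite{Bergweiler12} is an infinite product with
positive zeros. A lower bound for its derivative is derived from the
interlacing of zeros and critical points, together with estimates of
$f$ and $f'/f$ close to the zeros. The preimages of a point are then
located and counted, and the dimension is obtained from Bowen's formula
for conformal repellers. (As noted there, Koebe's distortion theorem
suffices for the Hausdorff dimension.) Later Bishop~\cite{Bishop18}
constructed a transcendental entire function whose Julia set has
dimension~$1$. In his example, too, $\dimH K(f)$ can be made
arbitrarily small; cf.~\cite[Section~5]{Osborne16}. Burkart and
Lazebnik~\cite{BurkartA,BurkartB} obtained Julia sets of dimension~$1$
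by quasiconformal interpolation between monomials. These constructions
have more ambitious aims and are considerably longer.

We will see that for Theorem~\ref{thm1} it is enough to \emph{add}
such monomials, with suitable weights.

\begin{thm}\label{thm2}
Let $L\geq 10$. Put $n_0=0$, $r_0=1$ and $r_1=L$, and let
$$
n_k=100^k
\quad\text{and}\quad
r_{k+1}=r_k\left(\frac{r_k}{r_{k-1}}\right)^{n_k}
$$
for $k\geq 1$. Then
$$
f(z)=\frac12\sum_{k=0}^\infty\frac{r_{k+1}}{10^k}
\left(\frac{z}{r_k}\right)^{n_k}
$$
is a transcendental entire function with
$\dimP K(f)\leq \log 500/\log L$.
\end{thm}

Theorem~\ref{thm1} follows by taking $L>\max\{10,500^{1/\eps}\}$.
The weights are chosen so that, at every point of the plane, a single
term dominates either the series for $f(z)$ or the series for $zf'(z)$.
Where the former happens, orbits tend to~$\infty$. Where the latter
happens, $f$ stretches distances so strongly that the box dimension can
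be estimated by counting points. We do not have to locate zeros,
critical points or preimages, and we use neither distortion theorems
nor the thermodynamic formalism.

From~\cite{Bergweiler12} we retain the general plan of dividing the
plane into annuli which escape and annuli on which $f$ expands, and of
exhausting $K(f)$ by bounded invariant sets. Chains of annuli, each
mapped into the next, go back to Baker~\cite{Baker63}, and geometrically
increasing degrees occur in~\cite{Bishop18,BurkartB}. Comparing a gap
series with its largest term is a classical device; for gap series in
iteration theory see, e.g.,~\cite{Wang01}. We pass from derivatives to
distances as in the proof of the Noshiro--Warschawski
theorem~\cite[Theorem~2.16]{Duren83}, and the final count is the usual
one for iterated function schemes;
cf.~\cite[Proposition~9.6]{Falconer90} and~\cite{Lalley88}. These
arguments are given in full, so that~\eqref{dims} is the only result
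quoted in the proof. Background on the iteration of entire functions
can be found in~\cite{Bergweiler93,BergweilerRempe}.

\section{Proof of Theorem~\ref{thm2}}
Induction gives
\begin{equation}\label{growth}
\frac{r_k}{r_{k-1}}\geq L^k\quad\text{for }k\geq 1.
\end{equation}
We write $p_k(z)=r_{k+1}(z/r_k)^{n_k}$, so that $p_0(z)\equiv L$.
The recursion for $(r_k)$ says that also
\begin{equation}\label{second}
p_k(z)=r_k\left(\frac{z}{r_{k-1}}\right)^{n_k}\quad\text{for }k\geq 1.
\end{equation}
Hence $p_{j+1}(z)=(z/r_j)^{n_{j+1}-n_j}p_j(z)$ for all $j\geq 0$.
Since $2^{n_{j+1}-n_j}\geq 100$, we obtain
\begin{alignat}{2}
|p_{j+1}(z)|&\geq 100\,|p_j(z)|\ \text{ if }|z|\geq 2r_j,
&\quad
|p_{j+1}(z)|&\leq |p_j(z)|\ \text{ if }|z|\leq r_j,
\label{ratioB}\\
|p_{j+1}(z)|&\geq |p_j(z)|\ \text{ if }|z|\geq r_j,
&\quad
|p_{j+1}(z)|&\leq \tfrac{1}{100}|p_j(z)|\ \text{ if }|z|\leq \tfrac12 r_j.
\label{ratioA}
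\end{alignat}
As $r_j\to\infty$, the second inequality in~\eqref{ratioB} shows that
the power series defining $f$ converges everywhere. It has infinitely
many non-zero coefficients, so $f$ is transcendental. Since
$n_j=100^j$ for $j\geq 1$, we have
$$
f(z)=\frac12\sum_{j=0}^\infty 10^{-j}p_j(z)
\quad\text{and}\quad
zf'(z)=\frac12\sum_{j=1}^\infty 10^{j}p_j(z).
$$
Both series will be estimated by the following observation. If
$|u_{j+1}|\geq 10|u_j|$ for $j<k$ and $|u_{j+1}|\leq |u_j|/10$ for
$j\geq k$, then
\begin{equation}\label{dominant}
\sum_{j\neq k}|u_j|\leq 2|u_k|\sum_{l=1}^\infty 10^{-l}=\frac29|u_k|.
\end{equation}
We divide the plane into the disk $B_0=\{z: |z|\leq r_0\}$ and the
annuli
$$
A_k=\{z: r_{k-1}<|z|<2r_{k-1}\}
\quad\text{and}\quad
B_k=\{z: 2r_{k-1}\leq|z|\leq r_k\},
$$
where $k\geq 1$.

First let $z\in B_k$, with $k\geq 0$. Then $|z|\geq 2r_j$ for $j<k$ and
$|z|\leq r_j$ for $j\geq k$. By~\eqref{ratioB} we may
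apply~\eqref{dominant} to $u_j=10^{-j}p_j(z)$, which yields
$$
\tfrac13\, 10^{-k}|p_k(z)|\leq |f(z)|\leq |p_k(z)|.
$$
Moreover,
$$
10^{k+1}r_k\leq |p_k(z)|\leq r_{k+1}.
$$
Here the upper bound holds since $|z|\leq r_k$. The lower bound is the
hypothesis $L\geq 10$ if $k=0$, and it follows from~\eqref{second} and
$2^{n_k}\geq n_k\geq 10^{k+1}$ if $k\geq 1$. Thus
$2r_k\leq|f(z)|\leq r_{k+1}$. This means that $f(B_k)\subset B_{k+1}$
for all $k\geq 0$, and therefore
\begin{equation}\label{trap}
K(f)\subset\bigcup_{k=1}^\infty A_k.
\end{equation}

Now let $z\in A_k$, with $k\geq 1$. Then $|z|\geq r_j$ for $j<k$ and,
by~\eqref{growth}, $|z|\leq r_j/2$ for $j\geq k$. By~\eqref{ratioA} we
may apply~\eqref{dominant} to $u_j=10^{j}p_j(z)$, which yields
\begin{equation}\label{derivative}
\left|zf'(z)-\frac{10^k}{2}p_k(z)\right|
\leq\frac29\cdot\frac{10^k}{2}|p_k(z)|.
\end{equation}
The annulus $A_k$ is the union of the sectors $S_{k,m}=\exp(Q_{k,m})$,
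$1\leq m\leq 4n_k$, where $Q_{k,m}$ is the rectangle
$$
Q_{k,m}=\left\{x+iy: r_{k-1}<e^x<2r_{k-1},\
\left|n_ky-\frac{m\pi}{2}\right|\leq\frac{\pi}{4}\right\}.
$$
If $\zeta\in Q_{k,m}$ and $z=e^\zeta$, then~\eqref{second} shows that
$|p_k(z)|\geq r_k$ and $|\arg(i^{-m}p_k(z))|\leq\pi/4$. The function
$g(\zeta)=i^{-m}f(e^\zeta)$ has the derivative
$g'(\zeta)=i^{-m}zf'(z)$, so~\eqref{derivative} gives
$$
\re g'(\zeta)\geq
\frac{10^k}{2}\left(\frac{1}{\sqrt2}-\frac29\right)|p_k(z)|\geq 2r_k.
$$
As $Q_{k,m}$ is convex, we find for $a,b\in Q_{k,m}$ that
$$
|f(e^a)-f(e^b)|=|a-b|\cdot\left|\int_0^1 g'(b+t(a-b))\,dt\right|
\geq 2r_k|a-b|,
$$
while integrating $e^\zeta$ along the same segment gives
$|e^a-e^b|\leq 2r_{k-1}|a-b|$. In view of~\eqref{growth} we conclude
that
\begin{equation}\label{expand}
|f(z)-f(w)|\geq L^k|z-w|\quad\text{for }z,w\in S_{k,m}.
\end{equation}

It remains to deduce the theorem from~\eqref{trap} and~\eqref{expand}.
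The set $K(f)$ is the union of the bounded sets
$$
X_N=\{z\in\C: |f^n(z)|\leq r_N\text{ for all }n\geq 0\},\quad N\in\N.
$$
Fix~$N$. Clearly $f(X_N)\subset X_N$, and by~\eqref{trap} the sectors
$S_{k,m}$ with $k\leq N$ cover~$X_N$. Call a set
\emph{$\delta$-separated} if any two of its points are at least
$\delta$ apart. For $l\in\Z$, let $\nu_l$ be the largest cardinality of
an $L^{-l}$-separated subset of~$X_N$. These numbers are finite and
non-decreasing in~$l$. If $E\subset X_N$ is $L^{-l}$-separated, then,
by~\eqref{expand}, $f$ maps $E\cap S_{k,m}$ injectively onto an
$L^{k-l}$-separated subset of~$X_N$. Hence $E\cap S_{k,m}$ has at most
$\nu_{l-k}$ points. Summing over the sectors, we obtain
$$
\nu_l\leq\sum_{k=1}^N 4\cdot 100^k\,\nu_{l-k}.
$$
With $C=500^N\nu_0$ it follows that $\nu_l\leq C\cdot 500^l$ for all
$l>-N$. Indeed, this is clear for $-N<l\leq 0$, and for $l\geq 1$ we
have by induction
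$$
\nu_l\leq\sum_{k=1}^N 4\cdot 100^k\cdot C\cdot 500^{l-k}
\leq C\cdot 500^l\sum_{k=1}^\infty\frac{4}{5^k}=C\cdot 500^l.
$$

Given $0<\delta<1$, choose $l\geq 1$ with $L^{-l}\leq\delta<L^{1-l}$.
The disks of radius $\delta$ about the points of a maximal
$L^{-l}$-separated subset of $X_N$ cover~$X_N$. With
$s=\log 500/\log L$, their number is at most
$$
C\cdot 500^l=500\,C\,L^{(l-1)s}\leq 500\,C\,\delta^{-s}.
$$
Thus $\dimB X_N\leq s$ for every~$N$, and~\eqref{dims} yields
$\dimH K(f)\leq\dimP K(f)\leq s$. This completes the proof.

\begin{rem}
The gaps enter through the quotient $n_{j+1}/n_j=100$, by which
differentiation multiplies the ratio of consecutive non-constant terms.
Because of it, the $k$-th term dominates $zf'(z)$ already in~$A_k$,
before it takes over in $f(z)$. In particular, \eqref{derivative} shows
that all critical points of $f$ lie in the sets~$B_k$, and so they tend
to $\infty$ under iteration. For the product in~\cite{Bergweiler12} the
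degree grows only by~$1$ from one annulus to the next. The critical
points are then relatively close to the zeros, and finer estimates are
needed to separate the two.
\end{rem}

\end{document}
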